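\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of well-posedness for conservation laws with
spatial heterogeneities and flat regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal, Towers and Vaidya proved (i) uniqueness and (ii) existence of adapted
entropy solutions for scalar conservation laws whose flux may have a flat minimum
and infinitely many jumps in space. We derive both statements from one comparison
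estimate. For exact solutions it is the $L^1$ contraction. For the solutions of an
ordinary differential equation in $L^\infty$ that approximates the conservation
law, it is the Cauchy criterion. The proof is self-contained and uses no Riemann
problem, variation bound, compactness theorem or Young measure. The flux need not
be convex, and its dependence on the space variable need only be measurable.
\end{abstract}

\tableofcontents

\section{Introduction}
We revisit the well-posedness of the Cauchy problem
\begin{align}
u_t+A(x,u)_x&=0 &&\text{for } (t,x)\in(0,\infty)\times\R,\label{eq:law}\\
u(0,x)&=u_0(x) &&\text{for } x\in\R,\label{eq:data}
\end{align}
with $u_0\in L^\infty(\R)$. For each $x$ the function $A(x,\cdot)$ decreases to
zero, stays at zero on an interval called the flat region, and then increases. The
flat region moves with $x$ and may shrink to a point. The jumps of $A$ in $x$ may
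accumulate.

Fluxes that jump in space appear in models of traffic, sedimentation and porous
media. When the jumps are finite in number, solutions are usually selected by a
condition on their traces, see \cite{AKR}, and \cite{Mitrovic} for recent work on
the vanishing viscosity selection. The adapted entropies of Baiti and Jenssen
\cite{BJ} and of Audusse and Perthame \cite{AP} need no traces: the constants in
the entropies of Kruzhkov \cite{Kruzhkov} are replaced by stationary solutions.
Ghoshal, Towers and Vaidya extended this notion to fluxes with flat regions. Their
main theorem \cite[Theorem 3.1]{GTV}, which rests on their stability estimate
\cite[Theorem 2.1]{GTV}, says that there is exactly one adapted entropy solution.
We give a short proof of both results. Their separate study of BV regularity is
not our subject.

The argument relates to the earlier ones as follows.
\begin{enumerate}
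\item \textit{Uniqueness:} As in \cite{AP,GTV}, we double the variables, pass a
stationary state through each value of the other solution, and take the space
scale much smaller than the time scale. We replace the stationary state by a
constant \emph{before} doubling, and we write the entropy flux in a form that is
visibly symmetric in the two solutions. The singular terms then cancel exactly,
without a discussion of cases. Panov \cite{Panov} obtains such a symmetry by a
change of unknown. In the manner of Kuznetsov \cite{Kuznetsov} and of Bouchut and
Perthame \cite{BP}, we allow an error term in the entropy inequalities.

\item \textit{Existence:} The proof in \cite{GTV} is by front tracking. It solves
the interface Riemann problems, approximates the flux, counts the fronts created
at interfaces, bounds the variation of two transforms of the solution, applies
Helly's theorem and ends with a density argument. The proofs by Godunov's scheme
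\cite{GJT,GTV2} also rest on variation bounds, and \cite{GTV2} treats general flat
regions for fluxes that are piecewise constant in $x$. For fluxes of the form
$g(\theta(x,u))$ with $\theta$ monotone in $u$, the papers \cite{Panov,BGS,GSWZ}
already allow measurable dependence on $x$, and they are the closest to ours in
generality. Their method is to regularize the flux, apply Kruzhkov's existence
theorem, pass to a measure-valued solution and show that it is a Dirac mass.

We leave the flux and the data unchanged and replace $\partial_x$ by upwind
differences of step $h$. The new equation is solved by the contraction principle,
and it keeps every stationary state. The estimate that gives uniqueness shows that
its solutions are Cauchy as $h\to0$. The upwinding is that of Engquist and Osher
\cite{EO}, and the use of monotonicity goes back to Crandall and Majda \cite{CM}.
Nonlocal equations of this kind, with a flux independent of $x$, are studied by
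Du, Huang and LeFloch \cite{DHL}.

\item \textit{No BV bound:} A Kuznetsov-type lemma compares $u$ with small
translates of $v$, so some regularity of $v$ is needed to conclude. In the version
for adapted entropies in \cite{GTV3} this comes from a BV bound, which is not
available for general $A$ \cite[Section 4]{GTV}. We obtain it by applying the same
comparison to the pair $(v,v)$. This device, and existence proofs by the Cauchy
criterion, are known in other settings, see for instance \cite{CDK,DGG}.
\end{enumerate}
The tools are thus classical. Our contribution is to combine them so that
existence costs only two short lemmas beyond the comparison estimate. No result of
the papers cited above is used in the proofs.

\subsection{Adapted Entropy Solutions}
The flux is subject to the following hypotheses.
\begin{enumerate}[label=\textbf{A-\arabic*}]
\item\label{A1} $A(\cdot,u)$ is measurable for each $u\in\R$.
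\item\label{A2} For each $m>0$ there is $q(m)<\infty$ such that
$|A(x,u)-A(x,v)|\le q(m)|u-v|$ for all $x\in\R$ and $u,v\in[-m,m]$.
\item\label{A3} There are measurable functions $u_M^-\le u_M^+$ such that
$A(x,\cdot)$ is strictly decreasing on $(-\infty,u_M^-(x)]$, zero on
$[u_M^-(x),u_M^+(x)]$ and strictly increasing on $[u_M^+(x),\infty)$.
\item\label{A4} $A(x,u)\to\infty$ as $|u|\to\infty$, uniformly in $x$.
\end{enumerate}
It suffices that these hold outside a null set of points $x$, since on that set we
may replace $A(x,\cdot)$ by $A(x_0,\cdot)$ for one good point $x_0$.

For $\alpha\ge0$ the conditions
\[
A(x,k_\alpha^\pm(x))=\alpha,\qquad k_\alpha^-(x)\le u_M^-(x),\qquad
k_\alpha^+(x)\ge u_M^+(x)
\]
determine two functions $k_\alpha^\pm$, with $k_0^\pm=u_M^\pm$. They are bounded
by \ref{A4}. They are measurable, because
$\{k_\alpha^+\le c\}=\{u_M^+\le c\}\cap\{A(\cdot,c)\ge\alpha\}$ and similarly for
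$k_\alpha^-$. For fixed $x$ they are continuous and monotone in $\alpha$, being
inverses of continuous strictly monotone functions.

\begin{definition}
The \emph{stationary states} of height $\alpha>0$ are $k_\alpha^-$ and
$k_\alpha^+$. Those of height $0$ are all measurable functions $k$ with
$u_M^-\le k\le u_M^+$.
\end{definition}

Let $0<T\le\infty$ and $Q=[0,T)\times\R$.

\begin{definition}[Adapted Entropy Condition]\label{def:sol}
We call $u\in L^\infty(Q)\cap C([0,T);L^1_{loc}(\R))$ an \emph{adapted entropy
solution} of \eqref{eq:law}--\eqref{eq:data} if $u(0,\cdot)=u_0$ and
\begin{equation}\label{eq:entropy}
\partial_t|u-k|+\partial_x\bigl[\sgn(u-k)(A(x,u)-\alpha)\bigr]\le0
\quad\text{in }\mathcal D'((0,T)\times\R)
\end{equation}
for every $\alpha\ge0$ and every stationary state $k$ of height $\alpha$.
\end{definition}

\begin{remark}\label{rem:weak}
If $u$ is bounded, so is $A(x,u)=A(x,u)-A(x,u_M^+(x))$, by \ref{A2}. Hence
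$k_\alpha^-<u<k_\alpha^+$ for large $\alpha$, and \eqref{eq:entropy} for these two
states says that $u$ is a weak solution of \eqref{eq:law}. In \cite{GTV} the data
enter through a term $\int|u_0-k|\phi(0,x)\,dx$ in the weak form of
\eqref{eq:entropy}. By continuity in time and the same choice of $k$, this is
equivalent to $u(0,\cdot)=u_0$.
\end{remark}

\begin{remark}\label{rem:hyp}
The hypotheses of \cite[Theorem 3.1]{GTV} imply ours. Conditions A-1 to A-3 of
that paper are \ref{A1}--\ref{A3} with continuity off a closed null set in place
of measurability, and the lower bound in its condition B-3 gives \ref{A4}. The
uniqueness theorem of \cite{GTV} does not list \ref{A4}. However, \ref{A4} only
says that the states $k_\alpha^\pm$ exist and are bounded, and the proof given
there uses this too.
\end{remark}

\section{Uniqueness}
\begin{theorem}\label{thm:unique}
Assume \ref{A1}--\ref{A4}. Let $u,v$ be adapted entropy solutions with data
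$u_0,v_0$. Suppose $|u|,|v|\le m$ and put $M=q(m)$. Then, for $0\le\tau<T$ and
$-\infty\le a<b\le\infty$,
\begin{equation}\label{eq:contraction}
\int_a^b|u(\tau,x)-v(\tau,x)|\,dx\le\int_{a-M\tau}^{b+M\tau}|u_0(x)-v_0(x)|\,dx .
\end{equation}
\end{theorem}

We prove this in a form that also applies to approximate solutions. Fix $\beta>0$
and put
\[
I(x)=[k_\beta^-(x),k_\beta^+(x)]=\{u:A(x,u)\le\beta\}.
\]
Choose $R$ with $I(x)\subset[-R,R]$ for all $x$, and let $L=q(R)$. Integrals in
space are over $\R$ unless indicated.

\begin{definition}
Let $0\le h\le1$. A function $u\in C([0,T);L^1_{loc}(\R))$ with $u(t,x)\in I(x)$
a.e.\ is an \emph{$h$-solution} if
\begin{equation}\label{eq:hsol}
\Bigl[\int|u-k|\phi\,dx\Bigr]_{t=0}^{t=\tau}\le\int_0^\tau\!\!\int
\Bigl(|u-k|\phi_t+\sgn(u-k)(A(x,u)-\alpha)\phi_x
+(\alpha+\beta)h|\phi_{xx}|\Bigr)dx\,dt
\end{equation}
for all $\tau<T$, all $0\le\phi\in C_c^\infty([0,\tau]\times\R)$, all
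$\alpha\ge0$ and all stationary states $k$ of height $\alpha$.
\end{definition}

The $0$-solutions are exactly the adapted entropy solutions with $A(x,u)\le\beta$.
Indeed, \eqref{eq:hsol} with $h=0$ is the integrated form of \eqref{eq:entropy},
obtained by cutting $\phi$ off near $t=0$ and $t=\tau$ and using continuity in
time.

\subsection{From stationary states to constants}
The heterogeneity of the flux will enter only through the bounded, symmetric,
measurable function
\[
\omega(x,y)=\max_{\pm}\ \max_{0\le\alpha\le\beta}|k_\alpha^\pm(x)-k_\alpha^\pm(y)|.
\]

\begin{lemma}\label{lem:omega}
For every bounded interval $K$ we have $\int_K\omega(x,x+z)\,dx\to0$ as $z\to0$.
\end{lemma}
\begin{proof}
Let $\alpha_j=j\beta/n$ and
$o_n(x)=\max_{\pm}\max_{0\le j<n}|k^\pm_{\alpha_{j+1}}(x)-k^\pm_{\alpha_j}(x)|$.
Monotonicity in $\alpha$ gives
\[
\omega(x,x+z)\le o_n(x)+o_n(x+z)
+\sum_{\pm}\sum_{j=0}^n|k_{\alpha_j}^\pm(x+z)-k_{\alpha_j}^\pm(x)|.
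\]
For fixed $n$ the sum tends to $0$ in $L^1(K)$ as $z\to0$, by continuity of
translations. As $n\to\infty$ we have $o_n\to0$ pointwise and boundedly, hence in
$L^1_{loc}(\R)$.
\end{proof}

Split the flux as $A=P+N$, where
\[
P(x,u)=A\bigl(x,\max\{u,u_M^+(x)\}\bigr),\qquad
N(x,u)=A\bigl(x,\min\{u,u_M^-(x)\}\bigr).
\]
Both parts are nonnegative and $L$-Lipschitz in $u\in[-R,R]$. The part $P$ is
nondecreasing in $u$ and the part $N$ is nonincreasing. Along a stationary state
the pair $(P,N)$ equals $(\alpha,0)$, $(0,\alpha)$ or $(0,0)$. Thus
\begin{equation}\label{eq:const}
P(x,k(x))\text{ and }N(x,k(x))\text{ are independent of $x$ for every
stationary state }k.
\end{equation}
This fact drives both the uniqueness and the existence proof. Define
\[
F(x,u;y,c)=|P(x,u)-P(y,c)|-|N(x,u)-N(y,c)|,
\]
which is unchanged when $(x,u)$ and $(y,c)$ are exchanged. By \eqref{eq:const} and
the monotonicity of $P$ and $N$, a stationary state $k$ of height $\alpha$
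satisfies
\begin{equation}\label{eq:flux}
\sgn(u-k(x))(A(x,u)-\alpha)=F(x,u;y,k(y))\qquad\text{for all }x,y,u\in\R.
\end{equation}

\begin{lemma}\label{lem:constants}
Let $u$ be an $h$-solution, $y\in\R$ and $c\in I(y)$. For $\tau$ and $\phi$ as in
\eqref{eq:hsol},
\begin{equation}\label{eq:kruzhkov}
\begin{split}
\Bigl[\int|u-c|\phi\,dx\Bigr]_{t=0}^{t=\tau}\le{}&\int_0^\tau\!\!\int
\Bigl(|u-c|\phi_t+F(x,u;y,c)\phi_x+2\beta h|\phi_{xx}|\Bigr)dx\,dt\\
&+\int\omega(x,y)\Bigl(\phi(0,x)+\phi(\tau,x)+\int_0^\tau|\phi_t|\,dt\Bigr)dx .
\end{split}
\end{equation}
Moreover $|F(x,u;y,c)|\le\beta$, and if $|u|,|c|\le m$ then
\begin{equation}\label{eq:speed}
|F(x,u;y,c)|\le q(m)|u-c|+L\,\omega(x,y).
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha=A(y,c)\le\beta$. If $\alpha>0$, let $k$ be the one of $k_\alpha^\pm$
that takes the value $c$ at $y$. If $\alpha=0$, let $k(x)$ be the point of
$[u_M^-(x),u_M^+(x)]$ nearest to $c$. In both cases $k$ is a stationary state of
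height $\alpha$ with
\[
k(y)=c,\qquad |k(x)-c|\le\omega(x,y).
\]
Use this $k$ in \eqref{eq:hsol}. The entropy flux is $F(x,u;y,c)$ by
\eqref{eq:flux}, and $|u-k|$ differs from $|u-c|$ by at most $\omega(x,y)$. This
gives \eqref{eq:kruzhkov}. Also by \eqref{eq:flux},
$|F(x,u;y,c)|=|A(x,u)-A(x,k(x))|\le\beta$. Adding and subtracting $A(x,c)$ here
gives \eqref{eq:speed}.
\end{proof}

\subsection{The comparison estimate}
\begin{proposition}\label{prop:compare}
Let $u,v$ be $h$-solutions with initial values $u_0,v_0$ and with $|u|,|v|\le m$.
Put $M=q(m)$, and let $0\le\psi\in C_c^\infty(Q)$ satisfy $\psi_t+M|\psi_x|\le0$.
Then for all $0\le\tau<T$,
\begin{equation}\label{eq:compare}
\int|u(\tau,x)-v(\tau,x)|\psi(\tau,x)\,dx\le\int|u_0-v_0|\psi(0,x)\,dx+e(h),
\end{equation}
where the function $e$ depends only on $A,\beta,\psi,v_0$, and
$\lim_{h\to0}e(h)=e(0)=0$.
\end{proposition}

\begin{proof}
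Let $\psi$ be supported in $[0,T']\times[-r,r]$ with $T'<T$. We may assume
$\tau\le T'$. Fix $0\le\rho\in C_c^\infty((0,1))$ with integral $1$ and write
$\rho_\delta(z)=\rho(z/\delta)/\delta$. We use three parameters
$\delta,\e,\eta\in(0,1)$ with $\e<T-T'$, and $C$ denotes constants that depend
only on $\beta,L,\rho,\psi$. Put
\begin{gather*}
\sigma(\delta)=\sup_{|z|\le\delta}\int_{|x|\le r+2}
\bigl(|v_0(x+z)-v_0(x)|+\omega(x,x+z)\bigr)dx,\\
E=\sigma(\delta)+\frac{\e}{\delta^2}+\frac{\sigma(\eta)}{\e}+\frac{h}{\eta^2}.
\end{gather*}
By Lemma \ref{lem:omega} and continuity of translations, $\sigma(\delta)\to0$ as
$\delta\to0$. Choosing $\delta$, then $\e$, then $\eta$, we can make the first
three terms of $E$ as small as we like. Hence $\inf_{\delta,\e,\eta}E$ vanishes
for $h=0$ and tends to $0$ with $h$. It therefore suffices to prove
\eqref{eq:compare} with $CE$ in place of $e(h)$.

\medskip\noindent\textbf{Step-1} \textit{Short times.}
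Apply \eqref{eq:kruzhkov} to $v$ on $[0,s]$, with $c=v_0(y)$ and
$\phi=\rho_\delta(y-x)$. Here $\phi_t=0$, $|F|\le\beta$ and $h\le1$. Together with
$|v(s,x)-v_0(x)|\le|v(s,x)-c|+|v_0(x)-c|$ this gives, for a.e.\ $y$,
\[
\int|v(s,x)-v_0(x)|\rho_\delta(y-x)\,dx\le
2\int\bigl(|v_0(x)-v_0(y)|+\omega(x,y)\bigr)\rho_\delta(y-x)\,dx
+\frac{Cs}{\delta^2}.
\]
Integrating over $|y|\le r+2$, we find
\begin{equation}\label{eq:initial}
\int_{|x|\le r+1}|v(s,x)-v_0(x)|\,dx\le2\sigma(\delta)+\frac{C\e}{\delta^2}
\le CE\qquad\text{for }0\le s\le\e.
\end{equation}

\medskip\noindent\textbf{Step-2} \textit{Doubling of variables.}
Let
\begin{gather*}
\Phi(t,x,s,y)=\psi(t,x)\rho_\e(s-t)\rho_\eta(y-x),\\
D_{u,v}(t)=\int\!\!\int_Q|u(t,x)-v(s,y)|\,\Phi(t,x,s,y)\,ds\,dy\,dx .
\end{gather*}
First apply \eqref{eq:kruzhkov} to $u$ on $[0,\tau]$, with $c=v(s,y)\in I(y)$ and
$\phi=\Phi(\cdot,\cdot,s,y)$, and integrate over $(s,y)\in Q$. Next apply it to
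$v$ on $[0,t+\e]$, in the variables $(s,y)$, with $c=u(t,x)\in I(x)$ and
$\phi=\Phi(t,x,\cdot,\cdot)$, and integrate over $(t,x)\in[0,\tau]\times\R$. The
second inequality has no boundary terms, because $\Phi$ vanishes at $s=0$ and at
$s=t+\e$. Since $F$ is symmetric, the sum of the two inequalities is
\begin{equation}\label{eq:doubled}
D_{u,v}(\tau)-D_{u,v}(0)\le\int_{[0,\tau]\times\R\times Q}
\Bigl(|u-v|(\Phi_t+\Phi_s)+F(x,u;y,v)(\Phi_x+\Phi_y)\Bigr)
+\frac{Ch}{\eta^2}+\frac{C\sigma(\eta)}{\e},
\end{equation}
where $u=u(t,x)$ and $v=v(s,y)$. For the last two terms we used that
$|\Phi_{xx}|+|\Phi_{yy}|$ has integral at most $C/\eta^2$, that
$\|\rho_\e'\|_{L^1}\le C/\e$, and that
\begin{equation}\label{eq:omega}
\int_{|x|\le r}\int\omega(x,y)\rho_\eta(y-x)\,dy\,dx\le\sigma(\eta).
\end{equation}
The derivatives of the mollifiers cancel in $\Phi_t+\Phi_s$ and in
$\Phi_x+\Phi_y$. So, by \eqref{eq:speed}, the integrand in \eqref{eq:doubled} is
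at most
\[
\Bigl(|u-v|\,(\psi_t+M|\psi_x|)+L\,\omega(x,y)|\psi_x|\Bigr)
\rho_\e(s-t)\rho_\eta(y-x).
\]
The first term is nonpositive, and the second has integral at most $C\sigma(\eta)$
by \eqref{eq:omega}. Thus $D_{u,v}(\tau)\le D_{u,v}(0)+CE$. In $D_{u,v}(0)$ we
write
\[
|u_0(x)-v(s,y)|\le|u_0(x)-v_0(x)|+|v_0(x)-v_0(y)|+|v_0(y)-v(s,y)|.
\]
The second term contributes at most $C\sigma(\eta)$, and the third at most $CE$ by
\eqref{eq:initial}. Hence
\begin{equation}\label{eq:D}
D_{u,v}(\tau)\le\int|u_0-v_0|\psi(0,x)\,dx+CE.
\end{equation}

\medskip\noindent\textbf{Step-3} \textit{Comparing $v$ with itself.}
The bound \eqref{eq:D} also applies to the pair $(v,v)$, for which it reads
$D_{v,v}(\tau)\le CE$. Multiply
\[
|u(\tau,x)-v(\tau,x)|\le|u(\tau,x)-v(s,y)|+|v(\tau,x)-v(s,y)|
\]
by $\Phi(\tau,x,s,y)$ and integrate in $x,s,y$. Since
$\int_Q\Phi\,ds\,dy=\psi$, we get
\[
\int|u(\tau,x)-v(\tau,x)|\psi(\tau,x)\,dx\le D_{u,v}(\tau)+D_{v,v}(\tau)
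\le\int|u_0-v_0|\psi(0,x)\,dx+CE.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By monotone convergence we may take $a,b$ finite. By Remark \ref{rem:weak}, $u$
and $v$ are $0$-solutions when $\beta$ is large. Let $\nu>0$. Take smooth
nonincreasing functions $\chi$ and $\zeta$ such that $\chi=1$ on $(-\infty,0]$,
$\chi=0$ on $[\nu,\infty)$, $\zeta=1$ on $[0,\tau]$, and $\zeta$ has compact
support in $[0,T)$. Put
\begin{equation}\label{eq:weight}
\psi(t,x)=\zeta(t)\,\chi\bigl(x-b-M(\tau-t)\bigr)\,\chi\bigl(a-x-M(\tau-t)\bigr).
\end{equation}
Each factor $f$ is nonnegative and satisfies $f_t+M|f_x|\le0$, so the same holds
for $\psi$. Also $\psi=1$ on $[0,\tau]\times[a,b]$. Apply \eqref{eq:compare} with
$h=0$ and let $\nu\to0$.
\end{proof}

\begin{remark}
Like the uniqueness proof in \cite{GTV}, ours uses states inside the flat region.
The class of solutions is the same if \eqref{eq:entropy} is imposed at height $0$
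only for $k=u_M^\pm$. To see this, let $-\mu_k$ be the left side of
\eqref{eq:entropy} for a state $k$ of height $0$, let $\mu=\mu_{u_M^-}$, and let
$\pi(t,x)$ be the point of $[u_M^-(x),u_M^+(x)]$ nearest to $u(t,x)$. The entropy
flux is the same for all these $k$, and $|u-k|=|u-u_M^-|-2\min\{\pi,k\}+k+u_M^-$.
Hence $\mu_k=\mu+2\partial_t\min\{\pi,k\}$. The two extreme states give $\mu\ge0$
and $\mu+2\partial_t\pi\ge0$, and the mollifications $\mu^\delta,\pi^\delta$
inherit both inequalities. Since
$\partial_t\min\{\pi^\delta,k\}=\mathbf 1_{\{\pi^\delta<k\}}\partial_t\pi^\delta$,
we get $\mu^\delta+2\partial_t\min\{\pi^\delta,k\}\ge0$. Letting $\delta\to0$
gives $\mu_k\ge0$.
\end{remark}

\section{Existence via upwind differences}
The existence theorem of \cite{GTV} also assumes that $A(x,\cdot)$ is convex, that
$A$ has bounded variation in $x$, and that $u_M^\pm\in BV(\R)$. We need none of
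these conditions. By Remark \ref{rem:hyp}, the following statement contains
\cite[Theorem 3.1]{GTV}.

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A4}. For every $u_0\in L^\infty(\R)$ the problem
\eqref{eq:law}--\eqref{eq:data} has exactly one adapted entropy solution on
$[0,\infty)\times\R$.
\end{theorem}

In this section $T=\infty$, and $\beta>0$ is so large that $A(x,u_0(x))\le\beta$
a.e. Then $u_0$ belongs to the closed, bounded, convex set
\[
X=\{w\in L^\infty(\R):\ k_\beta^-\le w\le k_\beta^+\text{ a.e.}\}.
\]

\subsection{The approximate equation}
For $0<h\le1$ and $w\in L^\infty(\R)$ put
\[
(B_hw)(x)=P(x,w(x))-P(x-h,w(x-h))+N(x+h,w(x+h))-N(x,w(x)).
\]
By \eqref{eq:const}, $B_hk=0$ for every stationary state $k$. We approximate
\eqref{eq:law}--\eqref{eq:data} by
\begin{equation}\label{eq:ode}
u_t+\frac1hB_hu=0,\qquad u(0)=u_0 .
\end{equation}
There is no grid: $x$ still ranges over $\R$.

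\begin{lemma}\label{lem:ode}
Problem \eqref{eq:ode} has a solution $u^h\in C^1([0,\infty);L^\infty(\R))$ with
values in $X$.
\end{lemma}
\begin{proof}
Let $Sw=w-B_hw/(2L)$ for $w\in X$. Recall that $P$ and $-N$ are nondecreasing and
$L$-Lipschitz in $u\in[-R,R]$. So $S$ is $3$-Lipschitz in the $L^\infty$ norm, and
$(Sw)(x)$ is nondecreasing in each of $w(x-h)$, $w(x)$ and $w(x+h)$. As $S$ fixes
$k_\beta^-$ and $k_\beta^+$, it maps $X$ into $X$. With $\lambda=2L/h$, the
equation reads $u_t=\lambda(Su-u)$, so \eqref{eq:ode} is equivalent to
\[
u(t)=e^{-\lambda t}u_0+\int_0^t\lambda e^{-\lambda(t-s)}Su(s)\,ds .
\]
For $u\in C([0,\infty);X)$ the right side is an average of elements of $X$. It
therefore defines a map of $C([0,\infty);X)$ into itself. This space is complete
for the distance $\sup_{t}e^{-3\lambda t}\|u(t)-v(t)\|_{L^\infty}$, and the map
has Lipschitz constant at most $3\lambda\int_0^\infty e^{-4\lambda s}ds=3/4$. Its
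fixed point is $u^h$.
\end{proof}

\begin{lemma}\label{lem:hsol}
The function $u^h$ is an $h$-solution.
\end{lemma}
\begin{proof}
Write $u=u^h$, let $k$ be a stationary state of height $\alpha$, and put
\[
p(t,x)=|P(x,u)-P(x,k)|,\qquad n(t,x)=|N(x,u)-N(x,k)|.
\]
Then $0\le p,n\le\alpha+\beta$, and $p-n=\sgn(u-k)(A(x,u)-\alpha)$ by
\eqref{eq:flux}. Since $u$ is Lipschitz in $t$ and $B_hk=0$, we have a.e.
\[
h\,\partial_t|u-k|=-\sgn(u-k)(B_hu-B_hk)\le p(t,x-h)-p(t,x)+n(t,x+h)-n(t,x).
\]
Here the terms at $x$ equal $-p-n$ by the monotonicity of $P$ and $N$, and the
terms at $x\pm h$ have been bounded by their absolute values. Multiply by
$\phi/h$, where $\phi\ge0$, integrate, and shift the variable $x$:
\[
\Bigl[\int|u-k|\phi\,dx\Bigr]_{t=0}^{t=\tau}\le\int_0^\tau\!\!\int
\Bigl(|u-k|\phi_t+p\,\frac{\phi(t,x+h)-\phi(t,x)}{h}
+n\,\frac{\phi(t,x-h)-\phi(t,x)}{h}\Bigr)dx\,dt .
\]
By Taylor's formula the two quotients differ from $\phi_x$ and $-\phi_x$,
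respectively, by at most $\frac h2\|\phi_{xx}(t,\cdot)\|_{L^1}$ in $L^1(\R)$. This
gives \eqref{eq:hsol}.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<h'\le h\le1$. By Lemma \ref{lem:hsol}, both $u^h$ and $u^{h'}$ are
$h$-solutions with initial value $u_0$. Given $\tau>0$ and a bounded interval
$[a,b]$, apply Proposition \ref{prop:compare} with $m=R$ and with the function
$\psi$ of \eqref{eq:weight}, which equals $1$ on $[0,\tau]\times[a,b]$. We obtain
\[
\sup_{0\le t\le\tau}\int_a^b|u^h(t,x)-u^{h'}(t,x)|\,dx\le e(h),
\]
and $e(h)\to0$ as $h\to0$. Hence $u^h$ converges in $C([0,\infty);L^1_{loc}(\R))$
to a function $u$ with $u(0)=u_0$ and $u(t)\in X$ for all $t$. In particular $u$
is bounded. By \eqref{eq:flux} the entropy flux is Lipschitz in $u\in[-R,R]$,
uniformly in $x$, so we may let $h\to0$ in \eqref{eq:hsol}. Thus $u$ is a
$0$-solution, and hence an adapted entropy solution. By Theorem \ref{thm:unique}
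there is no other.
\end{proof}

\end{document}
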